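# Gaussian pseudo-maximum likelihood inference in fractional systems with unknown cointegration structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parametric models for vector fractional time series in which one knows neither the integration orders, nor whether the series are cointegrated, nor the number and strength of any cointegrating relations. All these features are described by a single memory matrix, which may lie in an arbitrarily large compact set. For innovations that need only have finite variance, we establish the rate of convergence and the limit distribution of the global Gaussian pseudo-maximum likelihood estimate. Our main result is that likelihood ratio statistics for the memory matrix, for cointegrating spaces and for cointegrating ranks have $\chi^2$ limits. For the first two, the convergence is uniform in the memory matrix, across strong, weak and absent cointegration and the boundaries between them.

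## 1. Introduction

Fractional models leave the order of integration of a time series to be determined by the data. For a single series, tests and estimates of this order have classical limit distributions whether or not the series is stationary or invertible [12, 19]. For several series one also wants to know which linear combinations have which orders. We study the $r\times1$ process

$$x_t=\Delta^{-D_0}\{u_t\,1(t>0)\},\qquad t=0,\pm1,\ldots,\tag{1.1}$$

$$u_t=\Theta(L;\varphi_0)\varepsilon_t,\qquad t=0,\pm1,\ldots.\tag{1.2}$$

Here $L$ is the lag operator, $\Delta=1-L$, and $(1-z)^D=\exp\{D\log(1-z)\}$. The *memory matrix* $D_0$ is an unknown real $r\times r$ matrix. The filter $\Theta$ has short memory and depends on an unknown $p\times1$ vector $\varphi_0$, and the $\varepsilon_t$ are martingale differences.

If $D_0=\Upsilon^{-1}\operatorname{diag}(\delta_1,\ldots,\delta_r)\Upsilon$, the $i$th element of $\Upsilon x_t$ is integrated of order $\delta_i$. Thus the eigenvalues of $D_0$ are the integration orders, their multiplicities give the cointegrating ranks, and the left eigenvectors of the smaller eigenvalues span the cointegrating spaces. For example, the familiar bivariate system in which $x_{2t}$ has order $\delta$ and $x_{1t}-\beta x_{2t}$ has order $\gamma$ corresponds to

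$$D=\begin{pmatrix}\gamma&\beta(\delta-\gamma)\\0&\delta\end{pmatrix}.\tag{1.3}$$

Cointegration is called strong when the gap $\delta-\gamma$ exceeds $\frac12$, and weak when it lies between $0$ and $\frac12$. At gap $0$, $\beta$ is unidentified, but $D$ is not. Matrix exponents are known from operator self-similar and functional processes; see, for example, [1, 6].

Hualde and Robinson [12] proved consistency and asymptotic normality of the Gaussian estimate for $r=1$, over an arbitrarily long interval of memory parameters. For diagonal $D_0$ they treated a one-step estimate, and they noted that cointegration was not covered. Nielsen [18] extended consistency to multivariate models without cointegration. For cointegrated systems, [10, 11, 20] gave regression estimates with $\chi^2$ Wald tests. These take the cointegrating structure as given and exclude the gap $\frac12$. Semiparametric estimates of ranks and subspaces are in [5, 21], and $\chi^2$ score tests of rank are in [4].

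The most complete likelihood theory is that of Johansen and Nielsen [14, 15] for the fractionally cointegrated vector autoregression. That model has two integration orders. The theory is pointwise, excludes the gap $\frac12$ and uses at least eight moments. Its rank tests are nonstandard under strong cointegration, and the gap is unidentified when there is no cointegration [17].

In the present paper we allow any number of unknown orders, with any multiplicities and gaps, and also complex eigenvalues and Jordan blocks. Different elements of the estimate then converge at different rates, and some have non-Gaussian limits. Nevertheless, Wilks' theorem holds uniformly in $D_0$. In (1.3), for instance, inverting a $\chi^2_1$ likelihood ratio test gives a confidence set for $\beta$ whose coverage converges to the nominal level uniformly in $(\gamma,\delta)$, including at and near the gaps $0$ and $\frac12$. By contrast, when persistence is modeled by autoregressive roots, the usual tests on cointegrating vectors lose their size near the unit root [8].

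A $\chi^2$ limit is not to be taken for granted here. With two successive strong gaps, the innovation of one cointegrating equation drives a regressor of another, so one cannot simply condition on the regressors. The same difficulty arises in the $I(2)$ model [2, 13], where Boswijk [3] proved a conjectured mixed normality result. We resolve it in general by observing that the superconsistent parameters act on the innovations through a nilpotent group whose orbits are affine spaces.

Write $\tau=(D,\varphi)$, $\Phi=\Theta^{-1}$ and $\Pi(z;\tau)=\Phi(z;\varphi)(1-z)^D$. Given $x_1,\ldots,x_n$, put

$$\varepsilon_t(\tau)=\Pi(L;\tau)x_t,\qquad \Sigma_n(\tau)=\frac1n\sum_{t=1}^n\varepsilon_t(\tau)\varepsilon_t(\tau)',\qquad R_n(\tau)=n\log\det\Sigma_n(\tau).$$

The estimate $\hat\tau$ minimizes $R_n$ over $\mathcal T=\mathcal D\times\Psi$, where $\mathcal D\subset\mathbb R^{r\times r}$ and $\Psi\subset\mathbb R^p$ are compact.

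Section 2 gives the rate of convergence and limit distribution of $\hat\tau$. Section 3 contains the main result, on likelihood ratio statistics. Section 4 discusses optimality and limitations, and lemmas are stated and proved in Section 5.

## 2. Consistency and limit distribution

### 2.1. Rate of convergence of $\hat\tau$

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and use three assumptions.

**A1.**

(i) For some $R>1$, $\Phi(z;\varphi)$ is analytic in $|z|<R$, with real coefficients and $\Phi(0;\varphi)=I$. It and its first two derivatives in $\varphi$ are jointly continuous for $|z|<R$ and $\varphi$ in an open set containing $\Psi$.

(ii) $\det\Phi(z;\varphi)\ne0$ for $|z|\le1$, $\varphi\in\Psi$.

This covers stationary and invertible vector ARMA models and exponential models. We allow $p=0$.

**A2.** The $\varepsilon_t$ are adapted to a filtration $\mathcal F_t$. For $t\le0$, $E|\varepsilon_t|^2\le K_0$. For $t\ge1$, almost surely,

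$$E(\varepsilon_t\mid\mathcal F_{t-1})=0,\qquad E(\varepsilon_t\varepsilon_t'\mid\mathcal F_{t-1})=\Sigma_0,\qquad E\{|\varepsilon_t|^21(|\varepsilon_t|>a)\mid\mathcal F_{t-1}\}\le\omega(a).$$

Here $\omega(a)\downarrow0$ as $a\to\infty$, and the eigenvalues of $\Sigma_0$ lie in $[1/K_0,K_0]$.

Independent, identically distributed innovations with zero mean and a finite, nonsingular covariance matrix satisfy A2. So do the innovations of [12].

**A3.** The true value $\tau_0$ lies in a compact subset $\mathcal T_0$ of the interior of $\mathcal T$. For each $\tau_0\in\mathcal T_0$:

(i) $\Pi(\cdot;\tau)\ne\Pi(\cdot;\tau_0)$ for all other $\tau\in\mathcal T$;

(ii) the derivative of $\tau\mapsto\Pi(\cdot;\tau)$ at $\tau_0$ is injective.

By Lemma 6, these identification conditions hold for *every* $D_0$ if $p=0$, or if $u_t$ is a vector autoregression whose last coefficient matrix is nonsingular. For any other identified short-memory model, they hold whenever no two eigenvalues of $D_0$ differ by a nonzero integer.

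"Uniformly" will mean uniformly over $\tau_0\in\mathcal T_0$ and over all innovation laws satisfying A2 with given $K_0$ and $\omega$. For $v=(H,\psi)\in\mathbb R^{r\times r}\times\mathbb R^p$, define a norm by

$$\nu_n^2(v)=|\psi|^2+\int_{1/n}^1|\mu^{D_0}H\mu^{-D_0}|^2\,d\mu .$$

**Theorem 2.1.** *Let* (1.1), (1.2) *and* A1–A3 *hold, and fix $a\ge0$. Then, uniformly,*

$$\sup\{\nu_n(\tau-\tau_0):\ \tau\in\mathcal T,\ R_n(\tau)\le R_n(\tau_0)+a\}=O_p(n^{-1/2}).$$

The bound applies to $\hat\tau$, and to the minimizer over any submodel containing $\tau_0$. It implies $\sqrt n$-consistency. In coordinates where $D_0=\operatorname{diag}(\delta_i)$, it says that $(\hat D-D_0)_{ij}$ is of order $n^{-1/2}$, $(n\log n)^{-1/2}$ or $n^{-(\delta_j-\delta_i)}$ according as $\delta_j-\delta_i$ is below, equal to or above $\frac12$.

**Proof.** It suffices to treat an arbitrary sequence of parameter values and innovation laws, passing to subsequences when convenient. Thus $D_0,\varphi_0,\Sigma_0$ may depend on $n$ and converge, and a star denotes a limit. Generic large and small positive constants are denoted by $K$ and $c$. We write $\tilde O_p(a_n)$ for $O_p(a_n\log^Kn)$, and $\asymp$ for equality up to constant factors. Put $\iota=1/20$ and $h=\lfloor n/\log^4n\rfloor$.

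Let $\ell=\log(1-z)$, $\Theta_0=\Theta(z;\varphi_0)$ and $J=J(z)=\Theta_0\Sigma_0^{1/2}$. For $t\ge1$ put $\eta_t=\Sigma_0^{-1/2}\varepsilon_t$ and $\xi_t=\Sigma_0^{-1/2}\varepsilon_t(\tau_0)$, and set both to zero for $t\le0$. We rescale $\omega$ so that A2 applies to $\eta_t$. Then $\xi_t=\eta_t+w_t$, where $w_t$ is $\mathcal F_0$-measurable and, by A1, $E|w_t|^2$ decays geometrically. Also

$$\Sigma_0^{-1/2}\varepsilon_t(\tau)=\xi_t+G_\tau(L)\xi_t,\qquad I+G_\tau(z)=J^{-1}\Theta_0\Phi(z;\varphi)e^{\ell D}e^{-\ell D_0}J,\tag{2.1}$$

and $G_\tau(0)=0$.

For sequences, let $\langle y,\tilde y\rangle=\sum_{t=1}^ny_t'\tilde y_t$ and $\|y\|^2=\langle y,y\rangle$. Let $Fy$ denote $F(L)y_t$. Let $C_m$ be the circle $|z|=e^{-1/m}$, and let $[F]_m^2$ be the mean of $|F|^2$ over $C_m$. For analytic $F=\sum F_jz^j$ this equals $\sum|F_j|^2e^{-2j/m}$. Parseval's identity on $C_n$ gives $\|Fy\|\le e\sup_{C_n}|F|\,\|y\|$. It also gives, for a nonrandom function $g$,

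$$E\sup_F\|F\eta\|^2\le Kn[g]_n^2,\qquad E\sup_F\|Fw\|^2\le K[g]_n^2,\tag{2.2}$$

where the suprema are over analytic $F$ with $|F|\le g$ on $C_n$. Indeed, on $C_n$ the transforms $\sum_{t\le n}\eta_tz^t$ and $\sum_{t\le n}w_tz^t$ have second moments $O(n)$ and $O(1)$.

*Step 1: localization.* Let $\mathcal S_n=\{\tau\in\mathcal T:R_n(\tau)\le R_n(\tau_0)+\log^2n\}$. Put

$$S(\tau)=n\Sigma_0^{-1/2}\Sigma_n(\tau)\Sigma_0^{-1/2},\qquad S_0=S(\tau_0),\qquad Q(\tau)=\sum_{t=1}^n(G_\tau\xi)_t(G_\tau\xi)_t'.$$

The $\eta_t\eta_t'-I$ are uniformly integrable martingale differences, so $S_0/n\to_pI$. For a unit vector $\alpha$,

$$\alpha'S(\tau)\alpha=\alpha'S_0\alpha+2\langle\alpha'G_\tau\xi,\alpha'\xi\rangle+\|\alpha'G_\tau\xi\|^2 .$$

By Lemma 1 there is $\kappa_n=\tilde O_p(1)$ such that $S(\tau)\ge S_0-\kappa_nI+Q(\tau)/2$ for all $\tau\in\mathcal T$, in the order of symmetric matrices. Now $\det(A+Q)\ge\det A\,\{1+\operatorname{tr}(A^{-1}Q)\}$ for $A>0$, $Q\ge0$. Hence, with probability tending to one,

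$$R_n(\tau)-R_n(\tau_0)\ge n\log\{1+\|G_\tau\xi\|^2/(4n)\}-K\kappa_n\qquad\text{for all }\tau\in\mathcal T.$$

Thus $\sup_{\mathcal S_n}\|G_\tau\xi\|=\tilde O_p(1)$, and Lemma 2 gives

$$\sup_{\mathcal S_n}[G_\tau]_h=\tilde O_p(n^{-1/2}).\tag{2.3}$$

Next, $|\tau-\tau_0|\le K[G_\tau]_2$ on $\mathcal T\times\mathcal T_0$. Otherwise the ratio $[G_\tau]_2/|\tau-\tau_0|$ would tend to zero along a convergent sequence of pairs. Distinct limits would contradict A3(i), and equal limits would contradict A3(ii). Since $[\cdot]_2\le[\cdot]_h$,

$$\sup_{\mathcal S_n}|\tau-\tau_0|=\tilde O_p(n^{-1/2}).\tag{2.4}$$

*Step 2: local coordinates.* Define the operator $\mathcal BH=HD_0-D_0H$ on $r\times r$ matrices, so that $e^{sD_0}He^{-sD_0}=e^{-s\mathcal B}H$. Its eigenvalues are the differences of those of $D_0$. Classify them by the real part $b$ of their *limit*. Let $\mathcal P,\mathcal N_w,\mathcal N_c,\mathcal N_s$ be the real spectral subspaces of $\mathcal B$ corresponding to

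$$b\le0,\qquad 0<b<\tfrac12,\qquad b=\tfrac12,\qquad b>\tfrac12,$$

and let $\mathcal N=\mathcal N_w\oplus\mathcal N_c\oplus\mathcal N_s$. The spectral projections converge, and $\mathcal B^{-1}$ is bounded on $\mathcal N$. Cauchy's formula with fixed contours gives bounds for functions of $\mathcal B$ that are uniform in $n$. In particular,

$$|e^{-s\mathcal B}E|\le Ke^{\iota|\operatorname{Re}s|}|E|,\qquad E\in\mathcal P,\ \operatorname{Re}s\le1,\ |\operatorname{Im}s|\le2.\tag{2.5}$$

Because $\mathcal B(HH_1)=(\mathcal BH)H_1+H(\mathcal BH_1)$, eigenvalues add when generalized eigenvectors are multiplied. Therefore $\mathcal N$ and $\mathcal N_s$ are closed under multiplication and consist of nilpotent matrices.

Any $H$ can be written uniquely as $H=E-\mathcal BN$ with $E\in\mathcal P$, $N\in\mathcal N$. For small $v=(H,\psi)$, define $\tau(v)=(D,\varphi_0+\psi)$ by

$$D=(I+N)^{-1}(D_0+E)(I+N)=D_0+(I+N)^{-1}(H+EN).\tag{2.6}$$

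The derivative of $\tau(v)$ at zero is the identity, and its second derivatives are bounded. So $v$ is a coordinate on a neighborhood of $\tau_0$ of fixed radius, with $|v|\asymp|\tau-\tau_0|$. We put

$$V_w=(\mathcal P\oplus\mathcal N_w)\times\mathbb R^p,\qquad V_c=\mathcal N_c\times\{0\},\qquad V_s=\mathcal N_s\times\{0\},\qquad V_g=V_w\oplus V_c.$$

Let $\dot\Phi_\psi$ be the derivative of $\Phi$ at $\varphi_0$ in direction $\psi$. Put $N(\ell)=e^{-\ell\mathcal B}N$ and $Y_H=\int_0^\ell e^{-s\mathcal B}H\,ds$, so that $Y_H=Y_E+N(\ell)-N$. The derivative of $G_\tau$ at $\tau_0$ in direction $v$ is

$$G^v(z)=J^{-1}(\Theta_0\dot\Phi_\psi+Y_H)J.\tag{2.7}$$

By (2.1) and (2.6), exactly,

$$I+G_{\tau(v)}=J^{-1}A\,\{I+N(\ell)\}J,\qquad A=\Theta_0\Phi(z;\varphi)(I+N)^{-1}U(\ell),$$

where $U(s)=e^{s(D_0+E)}e^{-sD_0}$ solves $dU/ds=U\,e^{-s\mathcal B}E$.

Let $|v|\le Kn^{-1/2+\iota}$ and $z\in C_h\cup C_n$. By (2.5), the integral of $|e^{-s\mathcal B}E|$ along the segment $[0,\ell]$ is at most $Kn^{2\iota}|v|$. Gronwall's inequality then gives $U(\ell)=I+Y_E+O(n^{4\iota}|v|^2)$. Hence

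$$A-I=\Theta_0\dot\Phi_\psi-N+Y_E+O(n^{4\iota}|v|^2)=O(n^{2\iota}|v|),$$

and therefore

$$|G_{\tau(v)}-G^v|\le Kn^{4\iota}|v|\,g_v,\qquad g_v(z)=|1-z|^{-2\iota}|v|+|N(\ell)|.\tag{2.8}$$

By (2.4), this bound applies throughout $\mathcal S_n$ with probability tending to one. Lemma 3(a) then yields $[G_{\tau(v)}]_h\ge c\nu_h(v)\ge c(\log n)^{-K}\nu_n(v)$. From (2.3),

$$\sup_{\tau(v)\in\mathcal S_n}\nu_n(v)=\tilde O_p(n^{-1/2}).\tag{2.9}$$

*Step 3: quadratic approximation.* Let $\mathcal U_n=\{v:\nu_n(v)\le n^{-1/2+\iota}\}$. Let $g$ be the sum of the $g_{v_i}$ over a $\nu_n$-orthonormal basis. Then $g_v\le\nu_n(v)g$, and $[g]_n\le K$ by Lemma 3(a). By (2.2) and (2.8),

$$\sup_{\mathcal U_n}\|G^v\xi\|=O_p(n^\iota),\qquad \sup_{\mathcal U_n}\|(G_{\tau(v)}-G^v)\xi\|=O_p(n^{-1/2+6\iota}).$$

Use Lemma 1 for products with $\xi$, and the Cauchy inequality for the other products. Replacing $G_{\tau(v)}$ by $G^v$ then changes $S(\tau(v))$ by $\tilde O_p(n^{-1/2+7\iota})=o_p(1)$, and $S(\tau(v))-S_0=\tilde O_p(n^{2\iota})$. Expanding the log determinant, with $\Omega=nS_0^{-1}\to_pI$, gives

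$$\sup_{v\in\mathcal U_n}|R_n(\tau(v))-R_n(\tau_0)-q_n(v)|\to_p0,\tag{2.10}$$

where $q_n(v)=2\langle G^v\xi,\Omega\xi\rangle+\langle G^v\xi,\Omega G^v\xi\rangle$.

Take nonrandom $v$ with $n\nu_n^2(v)\le K$. Then $E|(G^v\xi)_t|^2\le K/n$ for $t\le n$, and $E\|G^vw\|^2\le K/n$. Consequently $\sum(G^v\xi)_tw_t'$ and the martingale $\sum(G^vw)_t\eta_t'$ are $o_p(1)$, while $\sum(G^v\eta)_t\eta_t'=O_p(1)$. So, in a basis orthonormal for $n\nu_n^2$, the coefficients of $q_n$ differ by $o_p(1)$ from those of

$$2\langle G^v\eta,\eta\rangle+\|G^v\eta\|^2.\tag{2.11}$$

By Lemmas 3 and 4, the linear coefficients are tight, and the matrix of the quadratic part and its inverse are tight. With (2.9) and (2.10), this shows that $\nu_n(v)=O_p(n^{-1/2})$ on the set in the theorem. It also shows that

$$R_n(\hat\tau)=R_n(\tau_0)+O_p(1).\tag{2.12}$$

*Step 4: return to $\tau-\tau_0$.* Write $H_\mu=\mu^{-\mathcal B}H$, and similarly $E_\mu,N_\mu$. By (2.6),

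$$\mu^{-\mathcal B}(D-D_0)=(I+N_\mu)^{-1}(H_\mu+E_\mu N_\mu).$$

By Lemma 3(a), $N_\mu=O_p(1)$ uniformly in $\mu\in[1/n,1]$. Since $N_\mu$ is nilpotent, the same holds for $(I+N_\mu)^{-1}$. Hence $\nu_n(\tau-\tau_0)=O_p(1)\,\nu_n(v)$. $\square$

### 2.2. Limit distribution of $\hat\tau$

Now fix $\tau_0$ and $\Sigma_0$. Write $\hat\tau=\tau(\hat v)$, with associated matrices $\hat E,\hat N$. Let $\hat v_w,\hat v_c$ be the components of $\hat v$ in $V_w,V_c$, and let $\hat N_s$ be the component of $\hat N$ in $\mathcal N_s$.

To interpret these, suppose $D_0=\operatorname{diag}(\delta_i)$ with $\delta_1<\cdots<\delta_r$. Then $\hat E$ is lower triangular and $\hat N$ is strictly upper triangular. The estimated orders are $\delta_i+\hat E_{ii}$. The leading rows of $I+\hat N$ span the estimated cointegrating spaces. The last columns of $(I+\hat N)^{-1}$ span the estimated loadings of the common trends.

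In fixed bases, let $\mathbf A$ be the matrix of the quadratic form $(2\pi)^{-1}\int_{-\pi}^\pi|G^v(e^{i\lambda})|^2d\lambda$ on $V_w$. Let $\mathbf A_n$ be the matrix of $n[G^v]_n^2$ on $V_c$. For a standard $r$-dimensional Brownian motion $W$ and $M\in\mathcal N_s$, put

$$k_M(u)=J(1)^{-1}\{u^{\mathcal B-1}\Gamma(\mathcal B)^{-1}M\}J(1),\qquad X_M(u)=\int_0^uk_M(u-s)\,dW(s),$$

$$q_\infty(M)=2\int_0^1X_M'\,dW+\int_0^1|X_M|^2du .\tag{2.13}$$

When the parameters drift with $n$, we use $J_*(1)$ and $\mathcal B_*$ in these formulas.

**Theorem 2.2.** *Let* (1.1), (1.2) *and* A1–A3 *hold. Then, jointly and with independent limits,*

$$n^{1/2}\hat v_w\to_dN(0,\mathbf A^{-1}),\qquad \mathbf A_n^{1/2}\hat v_c\to_dN(0,I),\qquad n^{\mathcal B}\hat N_s\to_d\hat M=\arg\min_{\mathcal N_s}q_\infty.$$

*Let $\mathbf C$ be the matrix of the form $M\mapsto\int_0^1|X_{M(I+\hat M)}|^2du$ on $\mathcal N_s$. Given $\mathbf C$, the matrix $(I+\hat M)^{-1}-I$ is distributed as $N(0,\mathbf C^{-1})$.*

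For $r=1$, $\mathbf A$ is the matrix in Theorem 2.2 of [12].

**Proof.** By Step 3, $\hat v$ is within $\nu_n$-distance $o_p(n^{-1/2})$ of the minimizer of (2.11). For $v\in V_w$, Lemma 3(a) shows that $[G^v]_n^2$ is bounded, so it increases to the positive definite form defining $\mathbf A$. For $v\in V_c$ with $n\nu_n^2(v)\le K$, each Taylor coefficient of $n^{1/2}G^v$ tends to zero, by Lemma 3(b). Hence $V_w$ and $V_c$ are asymptotically orthogonal for the form $n[G^v]^2_n$. The three limits now follow from Lemma 4.

For the last assertion, let $\eta$ be a standard normal vector in $\mathbb R^{nr}$. Let $A_M$ be the lower block triangular Toeplitz matrix of the filter

$$F^M(z)=J(1)^{-1}\{e^{-\ell\mathcal B}n^{-\mathcal B}M\}J(1),\qquad M\in\mathcal N_s.\tag{2.14}$$

The map $M\mapsto A_M$ is linear and injective, and $A_MA_{M_1}=A_{MM_1}$. So the $A_M$ form a linear space of nilpotent matrices that is closed under multiplication. By the nonsingularity in Lemma 4, $M\mapsto A_M\eta$ is injective with positive probability for large $n$, and Lemma 5 applies.

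Let $M_n$ minimize $|\eta+A_M\eta|$, and put $\eta^\circ=(I+A_{M_n})\eta$ and $\tilde M_n=(I+M_n)^{-1}-I$. Then $\eta-\eta^\circ=A_{\tilde M_n}\eta^\circ$. By Lemma 5, given $\eta^\circ$, $\tilde M_n$ is centered normal with precision form

$$M\mapsto|A_M\eta^\circ|^2=|A_{M(I+M_n)}\eta|^2.$$

By Lemma 4, $M_n$ and this form converge jointly in distribution to $\hat M$ and $\mathbf C$. $\square$

## 3. Likelihood ratio tests

We consider hypotheses and submodels $\mathcal H\subset\mathcal T$ of the following kind, taking $K_0>1$.

**A4.** $\tau_0\in\mathcal H$, and there is a linear space $\mathfrak a$ of $r\times r$ matrices such that:

(i) $HH_1\in\mathfrak a$ and $HD_0-D_0H\in\mathfrak a$ for all $H,H_1\in\mathfrak a$.

(ii) In the ball of radius $1/K_0$ about $\tau_0$, $\mathcal H$ coincides with $\{\tau\in\mathcal T:D-D_0\in\mathfrak a,\ f(\tau)=0\}$. Here $f$ is a $C^2$ function into $\mathbb R^k$, $k\ge0$, whose first two derivatives are bounded by $K_0$. Its derivative $\dot f$ at $\tau_0$, restricted to $\mathfrak a\times\mathbb R^p$, has $k$ singular values of at least $1/K_0$.

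(iii) Within this ball, $\mathcal H$ is invariant under $(D,\varphi)\mapsto((I+N)^{-1}D(I+N),\varphi)$ for $N\in\mathfrak a$, $|N|\le1/K_0$.

We put $\dim\mathcal H=\dim\mathfrak a+p-k$. When $k=0$, (iii) follows from (i). The set $\mathcal T$ itself satisfies A4, as do the following hypotheses. In the table, $\beta$ is a given $r\times j$ matrix of rank $j$.

| | Hypothesis | $\mathfrak a$ | Codimension |
|---|---|---|---|
| (a) | $D$ equals a given matrix | $\{0\}$ | $r^2$ |
| (b) | $\beta'D=\Lambda\beta'$ for some $\Lambda$ | $\{H:\beta'H=\Lambda\beta'\text{ for some }\Lambda\}$ | $j(r-j)$ |
| (c) | $\beta'D=\Lambda\beta'$ for a given $\Lambda$ | $\{H:\beta'H=0\}$ | $jr$ |
| (d) | $D=\delta I$ for some $\delta$ | scalar matrices | $r^2-1$ |
| (e) | $D$ is diagonalizable with real eigenvalues $\delta_1<\cdots<\delta_q$ of given multiplicities $r_1,\ldots,r_q$ | all matrices | $\sum r_i^2-q$ |
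| (f) | as (e), with the $\delta_i$ given | all matrices | $\sum r_i^2$ |

Under (b) and (c), $\beta'x_t=\Delta^{-\Lambda}\{\beta'u_t1(t>0)\}$. So (b) is the hypothesis satisfied by a cointegrating space, and (c) also specifies the memory of the cointegrating errors. Hypothesis (d) is that of a common order and no cointegration. Hypothesis (e) specifies all cointegrating ranks, and (f) includes classical $I(1)/I(0)$ cointegration.

In (a)–(d), one constant $K_0$ serves for all $\tau_0\in\mathcal T_0$ satisfying the hypothesis. In (e) and (f), smooth block diagonalization near $D_0$ reduces the hypothesis to the requirement that each diagonal block be scalar, or a given scalar. This verifies A4, with $K_0$ constant on compact subsets of the hypothesis. The diagonal model of [12] and the triangular model (1.3) also satisfy A4, and so does the restriction $D_{12}=\beta(D_{22}-D_{11})$ within the latter.

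**Theorem 3.1.** *Let* (1.1), (1.2) *and* A1–A3 *hold. Let $\mathcal H_0\subset\mathcal H_1$ both satisfy* A4*, with $d=\dim\mathcal H_1-\dim\mathcal H_0>0$, and put $LR=\inf_{\mathcal H_0}R_n-\inf_{\mathcal H_1}R_n$. Then*

$$\sup_x|\Pr(LR\le x)-\Pr(\chi^2_d\le x)|\to0,$$

*uniformly over $\tau_0\in\mathcal T_0$, over the innovation laws in* A2*, and over all such pairs of hypotheses with a common $K_0$.*

**Proof.** We again argue along a sequence, on which the hypotheses may also vary. We may take all dimensions to be constant. First consider one hypothesis $\mathcal H$, with tangent space $T=\{v\in\mathfrak a\times\mathbb R^p:\dot fv=0\}$.

*Structure of $T$.* The spectral projections are polynomials in $\mathcal B$, so they preserve $\mathfrak a$. By A4(iii), $\dot f$ vanishes on $\mathcal B\mathfrak a\times\{0\}$, which contains $(\mathfrak a\cap\mathcal N)\times\{0\}$. Hence

$$T=(T\cap V_g)\oplus\{(\mathfrak a\cap\mathcal N_s)\times\{0\}\}.\tag{3.1}$$

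The space $\mathfrak a\cap\mathcal N_s$ is closed under multiplication, and $\mathcal B$ and $n^{\mathcal B}$ map it onto itself.

*Reduction to $T$.* By A4(i), the map $H\mapsto D-D_0$ in (2.6) sends $\mathfrak a$ into $\mathfrak a$. So does its local inverse, which is obtained by fixed-point iteration. With A4(iii), it follows that for small $v$,

$$\tau(v)\in\mathcal H\iff H\in\mathfrak a\ \text{ and }\ f(D_0+E,\varphi_0+\psi)=0 .$$

Likewise, $v\in T$ if and only if $H\in\mathfrak a$ and $\dot f(E,\psi)=0$. The restriction of $\dot f$ to $(\mathfrak a\cap\mathcal P)\times\mathbb R^p$ has a bounded right inverse. By the implicit function theorem, a small $v$ in either of the two sets can be moved into the other by changing only $(E,\psi)$, by $O(|v|^2)$.

On $\mathcal U_n$ such a change has $\nu_n$-norm $O(n^{-1+2\iota})$, by (2.5). It therefore changes $q_n$ by $O_p(n^{-1/2+3\iota})=o_p(1)$. The infimum of $R_n$ over $\mathcal H$ equals its infimum over $\mathcal H\cap\mathcal S_n$. The minimizer of $q_n$ over $T$ has $\nu_n$-norm $O_p(n^{-1/2})$. Thus (2.9) and (2.10) give

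$$\inf_{\mathcal H}R_n-R_n(\tau_0)=\min_Tq_n+o_p(1).\tag{3.2}$$

*The limit.* Apply this to $\mathcal H_0$ and $\mathcal H_1$, with spaces $\mathfrak a_0,\mathfrak a_1$ and tangent spaces $T_0\subset T_1$. Both summands in (3.1) are nested. Use the coordinates of Lemma 4, and pass to a subsequence along which these summands converge. Then (3.2) and Lemma 4 give

$$LR\to_d|(P_1-P_0)Z|^2+(Q_1-Q_0).\tag{3.3}$$

Here $P_i$ is the orthogonal projection on the limit of $T_i\cap V_g$, and $-Q_i$ is the minimum of $q_\infty$ over the limit of $\mathfrak a_i\cap\mathcal N_s$. The two terms are independent because $Z$ and $W$ are. The first is $\chi^2$ with $\dim(T_1\cap V_g)-\dim(T_0\cap V_g)$ degrees of freedom.

To identify the second, keep the same parameter sequence but let $\eta$ be standard normal. Put $\mathcal A_i=\{A_M:M\in\mathfrak a_i\cap\mathcal N_s\}$, with $A_M$ the matrix of (2.14). By Lemma 4, $Q_1-Q_0$ is the limit in distribution of

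$$\min_{A\in\mathcal A_0}|\eta+A\eta|^2-\min_{A\in\mathcal A_1}|\eta+A\eta|^2.$$

The spaces $\mathcal A_0\subset\mathcal A_1$ satisfy the conditions of Lemma 5 for large $n$. So this difference is *exactly* $\chi^2$ with $\dim\mathcal A_1-\dim\mathcal A_0$ degrees of freedom. By (3.1), the degrees of freedom in (3.3) add to $d$.

Every subsequence thus has a further subsequence along which $LR\to_d\chi^2_d$. Since this law is continuous, the theorem follows. $\square$

The whole pattern of ranks can also be selected consistently.

**Corollary 3.1.** *Let* (1.1), (1.2) *and* A1–A3 *hold, with $\tau_0$ fixed and $D_0$ diagonalizable with real eigenvalues. Among the hypotheses* (e)*, choose the one minimizing $\inf_{\mathcal H}R_n+(r^2-\sum r_i^2+q)\log n$. It is the true one with probability tending to one.*

**Proof.** If the closure of $\mathcal H$ does not contain $\tau_0$, then (2.4) gives $\inf_{\mathcal H}R_n\ge R_n(\tau_0)+\log^2n$ with probability tending to one. Any other false $\mathcal H$ is obtained by splitting some of the true multiplicities. This increases the penalty by at least $\log n$, while by (2.12) it reduces the infimum by only $O_p(1)$. $\square$

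## 4. Further comments and extensions

(1) The rate in Theorem 2.1 cannot be improved in any direction. Let the $\varepsilon_t$ be Gaussian for $t\ge1$ and zero before. The Kullback–Leibler divergence between $\tau_0$ and $\tau(v)$ is then $\frac12E\|G_{\tau(v)}\eta\|^2$. By (2.2) and (2.8), this is at most $Kn\nu_n^2(v)$ on $\mathcal U_n$. When $n\nu_n^2(v)$ is small, Step 4 shows that $\nu_n(\tau(v)-\tau_0)\asymp\nu_n(v)$. So points at a small multiple of $n^{-1/2}$ in $\nu_n$ cannot be reliably distinguished. The confidence regions for $D$ obtained by inverting test (a) have uniformly correct asymptotic coverage and, by Theorem 2.1, this optimal order of size.

(2) Inverting test (b) gives a set covering the true cointegrating space with the nominal asymptotic probability, uniformly. When $D_0=\delta I$, every $\beta$ satisfies (b), and each is covered with that probability. Under cointegration the set can also have components around the other invariant subspaces of $D_0$. The associated $\Lambda$ distinguishes them, and (c) gives joint regions for $(\beta,\Lambda)$.

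(3) Closure under multiplication in A4(i) is what makes Lemma 5 applicable. We do not claim $\chi^2$ limits for arbitrary smooth restrictions on superconsistent parameters, nor for Wald statistics in arbitrary coordinates.

(4) Our moment condition is weaker than that of [12], but A1 requires geometrically decaying short-memory coefficients, where [12] allows algebraic decay. The uniformity concerns fractional persistence: zeros of $\det\Phi$ may not approach the unit circle. Assumption A3 can fail if a gap is exactly an integer and the short-memory model is also overfitted.

(5) As in [12], we use the truncated ("Type II") definition of fractional integration, and we do not treat deterministic terms or conditional heteroskedasticity. The autoregression of [14] has different short-run dynamics and is not in general a submodel of (1.1), (1.2).

## 5. Technical lemmas

Lemmas 1–4 use the assumptions and notation of the proof of Theorem 2.1.

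For constants $K_1$ and $\varrho<1$, let $\mathcal G$ be the class of functions $\sum_{(i,j)\ne(0,0)}C_{ij}z^i\ell^j$ with real matrix coefficients satisfying $|C_{ij}|\le K_1^{j+1}\varrho^i/j!$. By A1, (2.1) and (2.7), the constants can be chosen so that $\mathcal G$ contains every $G_\tau$, $G^v$ and $G_\tau-G^v$ with $\tau\in\mathcal T$, $|v|\le1$. The first lemma uses a self-normalization argument that goes back to Lai and Wei [16].

**Lemma 1.** *With the supremum over $F\in\mathcal G$ and unit vectors $\alpha,\alpha_1$,*

$$\sup\frac{|\langle\alpha'F\xi,\alpha_1'\xi\rangle|}{\|\alpha'F\xi\|+n^{-1}}=\tilde O_p(1).$$

**Proof.** Since $\|w\|=O_p(1)$, we may replace $\alpha_1'\xi$ by a single element $\zeta$ of $\eta$. On $C_n$ we have $|\ell|\le\log n+K$. So the terms of $F$ with $\max(i,j)>\log^2n$ sum to $O(n^{-3})$ there, and their effect on numerator and denominator is $O_p(n^{-2})$.

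The remaining terms give $\alpha'F(L)\xi_t=b'y_t$ with $|b|\le K$, where $y_t$ stacks the $L^i\ell(L)^j\xi_t$. The vector $y_t$ is $\mathcal F_{t-1}$-measurable and has dimension $k=O(\log^4n)$. Also $\log(1+n^2E\|y\|^2)=O(\log^3n)$ by (2.2).

Put $B_t=n^{-2}I+\sum_{s\le t}y_sy_s'$, $m_t=\sum_{s\le t}y_s\zeta_s$ and $Z_t=m_t'B_t^{-1}m_t$. Then

$$E(Z_t\mid\mathcal F_{t-1})\le Z_{t-1}+y_t'B_t^{-1}y_t\le Z_{t-1}+\log(\det B_t/\det B_{t-1}).$$

By Jensen's inequality, $EZ_n\le k\log(1+n^2E\|y\|^2)=O(\log^7n)$. Finally, $|b'm_n|\le Z_n^{1/2}(\|b'y\|+|b|/n)$ for all $b$. $\square$

The next proof uses the block small-ball method of [22].

**Lemma 2.** *With probability tending to one, $n[G_\tau]_h^2\le K(\|G_\tau\xi\|^2+1)$ for all $\tau\in\mathcal T$.*

**Proof.** For $a\ge1$, split $\eta_t$ into the martingale differences

$$\eta_t^{(1)}=\eta_t1(|\eta_t|\le a)-E\{\eta_t1(|\eta_t|\le a)\mid\mathcal F_{t-1}\},\qquad \eta_t^{(2)}=\eta_t-\eta_t^{(1)}.\tag{5.1}$$

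The first is bounded by $2a$. The second has conditional second moment at most $\omega(a)$.

Fix $\tau$, and put $b=\lfloor n/\log^2n\rfloor$ and $\gamma^2=\sum_{j\le b}|G_{\tau,j}|^2$. Divide the sample into blocks of length $2b$. Let $t$ lie in the second half of the block that begins just after time $s$. Then $y=(G_\tau\xi)_t$ is the sum of an $\mathcal F_s$-measurable term and $\sum_{j=1}^{t-s-1}G_{\tau,j}\eta_{t-j}$. Hence $\sigma^2=E(|y|^2\mid\mathcal F_s)\ge\gamma^2$.

Given $\mathcal F_s$, (5.1) and Burkholder's inequality split $y$ into a term with $L^4$ norm at most $Ka\sigma$ and a term with $L^2$ norm at most $\omega(a)^{1/2}\sigma$. Choose $a$ with $\omega(a)\le1/16$. The triangle and Hölder inequalities give

$$\sigma\le\sigma/4+\sigma/4+Ka\sigma\Pr(|y|>\sigma/4\mid\mathcal F_s)^{1/4}.$$

So $\Pr(|y|\ge\gamma/4\mid\mathcal F_s)\ge c$. It follows that, given its past, each block contributes at least $cb\gamma^2$ to $\|G_\tau\xi\|^2$ with probability at least $c$, after reducing $c$. There are at least $\frac13\log^2n$ blocks, so Azuma's inequality gives

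$$\Pr(\|G_\tau\xi\|^2<cn\gamma^2)\le\exp(-c\log^2n).$$

On $C_n$ we have $|G_\tau|\le n^K$ and $|G_\tau-G_{\tau_1}|\le n^K|\tau-\tau_1|$. A union bound over a sufficiently fine net of polynomial size therefore shows that, with probability tending to one,

$$\|G_\tau\xi\|^2\ge cn\sum_{j\le b}|G_{\tau,j}|^2-1\qquad\text{for all }\tau\in\mathcal T.$$

It remains to note that $\sum_{j>b}|G_{\tau,j}|^2e^{-2j/h}\le e^{-2b(1/h-1/n)}[G_\tau]_n^2=o(n^{-1})$, because $b/h\sim\log^2n$. $\square$

**Lemma 3.**

(a) *For $m=h,n$, $[G^v]_m\asymp[g_v]_m\asymp\nu_m(v)\ge c|v|$, and $\nu_m(v)$ is comparable to the sum of the norms of the spectral components of $v$. Also $\nu_n(v)\le(\log n)^K\nu_h(v)$, and $|\mu^{-\mathcal B}N|\le K\mu^{-1/2}\nu_n(v)$ for $1/n\le\mu\le1$.*

(b) *Let $v\in V_g$ and $n\nu_n^2(v)\le K$. Then $\sup_{C_n}|G^v|\to0$, and $n\sum_{j>\epsilon n}|G_j^v|^2e^{-2j/n}\to0$ for each $\epsilon>0$. If $v\in V_c$, then $n^{1/2}|v|\to0$.*

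(c) *For $M\in\mathcal N_s$, let $v(M)\in V_s$ be the point with $N=n^{-\mathcal B}M$. Then $n\nu_n^2(v(M))\asymp|M|^2$. If $M\to M_*$, then $n[G^{v(M)}-F^M]_n^2\to0$, and $u\mapsto nF^M_{\lceil nu\rceil}$ converges to $k_{M_*}$ in $L^2(0,1)$.*

**Proof.** (a) The norm $|e^{-s\mathcal B}H|$ changes by at most a constant factor when $s$ moves a bounded distance in the complex plane. Comparing with nearby values of $\mu$ gives the last inequality, and also $\nu_m(v)\ge c|v|$. The spectral projections are bounded and commute with $\mu^{-\mathcal B}$, which gives the claim about components.

For $z=e^{-1/m+i\lambda}$ with $|\lambda|\le\pi$, we have $|1-z|\asymp1/m+|\lambda|$ and $|\operatorname{Im}\ell|\le\pi/2$. Thus

$$[N(\ell)]_m^2\asymp\int_{1/m}^1|\mu^{-\mathcal B}N|^2d\mu .$$

By (2.5), $\nu_m(E,\psi)\asymp|(E,\psi)|$ and $|Y_E|\le K|1-z|^{-2\iota}|E|$. Hence $\nu_m(v)\asymp|v|+[N(\ell)]_m\asymp[g_v]_m$, and $|G^v|\le Kg_v$.

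Conversely, (2.7) gives $[N(\ell)]_m\le K([G^v]_m+|v|)$, while A3(ii) and compactness give $|v|\le K[G^v]_2\le K[G^v]_m$. Finally, the substitution $\mu\mapsto\mu n/h$ bounds the integral of $|\mu^{-\mathcal B}H|^2$ over $[1/n,h/n]$ by $(n/h)^K$ times its integral over $[1/h,1]$. As $1/h\le h/n$, this compares $\nu_n$ with $\nu_h$.

(b) We first show that $\sup_{C_n}g_v\to0$. On $V_w$ this follows from $g_v\le Kn^{1/2-c}|v|$. On $V_c$, put $y(s)=e^{s(\mathcal B-1/2)}N$. Then $\int_0^{\log n}|y|^2ds\asymp\nu_n^2(v)$, and we claim that

$$\sup_{0\le s\le\log n}|y(s)|=o(\nu_n(v)).$$

If not, shift the origin to a maximizing point, normalize $y$ there, and pass to a limit. By Fatou's lemma we obtain a nonzero solution of $dy/ds=(\mathcal B_*-\frac12)y$ that is square integrable on a half-line. This is impossible, because $\mathcal B_*-\frac12$ has purely imaginary spectrum on the limit of $\mathcal N_c$.

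Since $|\mu^{-\mathcal B}N|=\mu^{-1/2}|y(-\log\mu)|$, the claim gives $\sup_{C_n}g_v\to0$. At $\mu=1$ it gives $n^{1/2}|v|\to0$.

Next, (2.7) gives $|dG^v/dz|\le Kg_v/|1-z|$, and the mean of $|1-z|^{-2}$ on $C_n$ is $O(n)$. Thus $\sum j^2|G_j^v|^2e^{-2j/n}=o(n)$, which yields the tail bound.

(c) For $\mu\ge1$, $|\mu^{-\mathcal B}M|\le K\mu^{-1/2-c}|M|$. Hence $n\nu_n^2(v(M))\asymp\int_1^n|\mu^{-\mathcal B}M|^2d\mu\asymp|M|^2$. Also

$$|G^{v(M)}-F^M|\le K(|N|+|1-z|\,|N(\ell)|),$$

which gives $n[G^{v(M)}-F^M]_n^2=O(n^{-2c})$.

The $j$th coefficient of $(1-z)^{-b}$ is $j^{b-1}\Gamma(b)^{-1}\{1+O(1/j)\}$, uniformly on compact subsets of $\operatorname{Re}b>\frac12$. By Cauchy's formula, $nF^M_{\lceil nu\rceil}$ converges pointwise to $k_{M_*}(u)$ and is bounded by $Ku^{-1/2+c}$. Dominated convergence completes the proof. $\square$

**Lemma 4.** *Let $v_1,\ldots,v_k$ be a basis of $V_g$ that is orthonormal for $n[G^v]_n^2$. Let $M_1,\ldots,M_l$ be a basis of $\mathcal N_s$ converging to a basis of its limit. Write $G^i=G^{v_i}$, $\tilde G^i=G^{v(M_i)}$ and $X_i=X_{M_{i*}}$. Then, jointly in distribution,*

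$$\langle G^i\eta,\eta\rangle\to Z_i,\qquad\langle G^i\eta,G^j\eta\rangle\to1(i=j),\qquad\langle G^i\eta,\tilde G^j\eta\rangle\to0,$$

$$\langle\tilde G^i\eta,\eta\rangle\to\int_0^1X_i'\,dW,\qquad\langle\tilde G^i\eta,\tilde G^j\eta\rangle\to\int_0^1X_i'X_j\,du,$$

*where $Z=(Z_i)\sim N(0,I)$ is independent of $W$. The matrix $(\int X_i'X_j\,du)$ is almost surely nonsingular. For Gaussian $\eta$, $\tilde G^i$ may be replaced by $F^{M_i}$.*

**Proof.** *Products involving $G^i$.* Let $A$ be the $nr\times nr$ matrix of some $G^i$, and let $B$ be that of some $G^j$ or $\tilde G^j$. Each block column has squared norm $O(1/n)$. The operator norm $\|A\|_{\rm op}$ tends to zero, by Lemma 3(b).

The off-diagonal blocks of $A'B$ contribute a martingale to $\eta'A'B\eta$. Because the conditional covariance is constant, its second moment is at most $4|A'B|^2\le4\|A\|_{\rm op}^2|B|^2\to0$. The diagonal blocks are $O(1/n)$, so the weak law for uniformly integrable martingale differences applies to them. Hence

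$$\eta'A'B\eta=\operatorname{tr}(A'B)+o_p(1).$$

The trace is $\sum_{s<n}(n-s)\operatorname{tr}(A_s'B_s)$, where $A_s,B_s$ are the filter coefficients. By Lemma 3(b), lags $s>\epsilon n$ are negligible for every $\epsilon>0$. So the trace tends to $1(i=j)$ when $B$ comes from $G^j$. It tends to zero when $B$ comes from $\tilde G^j$, since by Lemma 3(c) lags $s\le\epsilon n$ carry arbitrarily little of $|B|^2$ for small $\epsilon$.

*The Gaussian part.* Let $y_t=\sum_i\alpha_i(G^i\eta)_t+n^{-1/2}f(t/n)$, where $f$ is a nonrandom vector step function. The martingale $\langle y,\eta\rangle$ has total conditional variance $\|y\|^2\to_p|\alpha|^2+\int|f|^2$. The cross term in $\|y\|^2$ vanishes because $\|A\|_{\rm op}\to0$.

By (5.1) and Burkholder's inequality, the $n|y_t|^2$ are uniformly integrable. So the conditional Lindeberg sum at level $\epsilon$, which is at most $\sum|y_t|^2\omega(\epsilon/|y_t|)$, tends to zero in mean. These two conditions imply asymptotic normality, by the martingale central limit theorem ([9], Corollary 3.1). Thus the $\langle G^i\eta,\eta\rangle$ converge to $Z$, jointly with the finite-dimensional distributions of $n^{-1/2}\sum_{t\le nu}\eta_t$, and the limit $W$ of the latter is independent of $Z$.

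*The strong part.* For strictly lower block triangular $B$ and $B_1$,

$$E(\eta'B\eta)^2=|B|^2,\qquad E|\eta'B'B_1\eta|\le|B||B_1|.$$

The corresponding bounds hold for the Brownian functionals, with $L^2$ norms of kernels. By Lemma 3(c), the rescaled matrix of $\tilde G^i$ converges in $L^2([0,1]^2)$ to $k_{M_{i*}}(u-s)1(s<u)$.

Approximate this kernel by one that is constant on the squares of a fixed grid and vanishes on and above the diagonal squares. For such a kernel, the statistics are, up to $o_p(1)$, polynomials in finitely many increments of the partial sums. They therefore converge to the corresponding Brownian functionals. The displayed bounds make the approximation error small in mean, uniformly for large $n$. This proves the joint convergence.

Replacing $\tilde G^i$ by $F^{M_i}$ has negligible effect by Lemma 3(c), apart possibly from the term $\sum\eta_t'F_0^{M_i}\eta_t$. For Gaussian $\eta$ this term has variance $o(1)$, and it has mean zero because $F_0^{M_i}$ is nilpotent.

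*Nonsingularity.* Let $e_i$ be the coordinate vectors, and put $y(s)=\sum_{i=1}^re_i1\{s>(i-1)/r\}$. Suppose the convolution $k_M*y$ vanishes on $[0,1]$. Considering successive intervals of length $1/r$, and using the analyticity of $k_M$ on $(0,\infty)$, we find that $k_Me_i\equiv0$ for every $i$. Hence $M=0$.

There are therefore $f_j\in L^2$ such that $\det\{\int f_j'(k_{M_{i*}}*y)\,du\}\ne0$. Now $\det(\int f_j'X_i\,du)$ is a polynomial in finitely many independent Wiener integrals. It is not the zero polynomial, since it is nonzero when $dW$ is replaced by $y\,ds$. It is thus almost surely nonzero, and the $X_i$ are almost surely linearly independent. $\square$

The next lemma applies the classical device of conditioning on a group orbit; see [7].

**Lemma 5.** *Let $\mathcal A$ be an $l$-dimensional linear space of nilpotent square matrices, closed under multiplication. Suppose $A\mapsto Ay$ is injective on $\mathcal A$ for some vector $y$. Let $\eta$ be standard normal, and let $\eta^\circ$ be the point of $\eta+\mathcal A\eta$ nearest the origin. Then, given $\eta^\circ$, the vector $\eta-\eta^\circ$ is standard normal on the $l$-dimensional space $\mathcal A\eta^\circ$.*

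*If $\mathcal A_0\subset\mathcal A$ is another such space, of dimension $l_0$ and with nearest point $\eta_0^\circ$, then $|\eta_0^\circ|^2-|\eta^\circ|^2\sim\chi^2_{l-l_0}$.*

**Proof.** The set $I+\mathcal A$ is a group of matrices with determinant one, and its orbits are the affine spaces $y+\mathcal Ay$. Since $\mathcal A(I+A)=\mathcal A$, the space $\mathcal Ay$ and the nearest point $y^\circ$ are constant on orbits. The injectivity fails only on a proper algebraic set, which is null.

Left and right multiplication in the group are affine maps of $\mathcal A$ with unipotent linear parts. So Lebesgue measure $dA$ is a two-sided Haar measure, and is therefore also invariant under inversion. For $f\ge0$ put $\bar f(y)=\int_{\mathcal A}f((I+A)y)\,dA$. This function is constant on orbits, and a change of variables gives

$$\int f\,\bar g\,dy=\int\bar f\,g\,dy .$$

Let $\phi$ be the standard normal density. Take $f=F\phi$ with $F\ge0$, and take $g=\phi/\bar\phi$, so that $\bar g=1$. Then

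$$EF(\eta)=E\,\frac{\int F(\eta^\circ+A\eta^\circ)\,\phi(\eta^\circ+A\eta^\circ)\,dA}{\int\phi(\eta^\circ+A\eta^\circ)\,dA}.$$

The vector $\eta^\circ$ is orthogonal to $\mathcal A\eta^\circ$, and $A\mapsto A\eta^\circ$ is a linear isomorphism onto that space. The ratio is therefore the mean of $F(\eta^\circ+\zeta)$ for $\zeta$ standard normal on $\mathcal A\eta^\circ$. As $(\eta^\circ+\zeta)^\circ=\eta^\circ$, the first assertion follows.

In particular, $|\eta|^2-|\eta^\circ|^2\sim\chi^2_l$. This variable is the sum of $|\eta|^2-|\eta_0^\circ|^2$ and $|\eta_0^\circ|^2-|\eta^\circ|^2$. The first term is $\chi^2_{l_0}$ and is independent of $\eta_0^\circ$. The second is a function of $\eta_0^\circ$, because $\eta_0^\circ$ lies on the $\mathcal A$-orbit of $\eta$. Dividing characteristic functions gives the second assertion. $\square$

**Lemma 6.** *Let* A1 *hold, and let $\varphi\mapsto\Phi(\cdot;\varphi)$ be injective on $\Psi$, with injective derivative at $\varphi_0$. Then conditions* (i) *and* (ii) *of* A3 *hold at $\tau_0$ in each of the following cases:*

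(a) *no two eigenvalues of $D_0$ differ by a nonzero integer;*

(b) *$\Phi(z;\varphi)$ is a polynomial in $z$ of degree at most $k\ge0$ for all $\varphi$, and its coefficient of $z^k$ is nonsingular at $\varphi_0$.*

**Proof.** Put $s=1-z$. If $\Pi(\cdot;\tau)=\Pi(\cdot;\tau_0)$, then $F=\Theta_0\Phi(z;\varphi)=s^{D_0}s^{-D}$ is analytic and invertible at $s=0$. It satisfies $s\,dF/ds=D_0F-FD$. Its coefficients in powers of $s$ therefore satisfy $jF_j=D_0F_j-F_jD$.

Taking $j=0$ shows that $D$ is similar to $D_0$. So $F_j\ne0$ only if $j$ is a difference of eigenvalues of $D_0$. Thus $F$ is a polynomial, and in case (a) it is constant. It is also constant in case (b), since $\Phi(z;\varphi)=\Phi(z;\varphi_0)F$ has degree $k+\deg F$. As $F=I$ at $z=0$, we obtain $\tau=\tau_0$.

If the derivative of $\Pi$ in direction $v$ vanishes, then by (2.7) $Y_H=-\Theta_0\dot\Phi_\psi$ is analytic at $s=0$. It satisfies $s\,dY_H/ds=H-\mathcal BY_H$. Hence, for $j\ge1$, a nonzero $j$th coefficient is an eigenvector of $\mathcal B$ with eigenvalue $-j$. The same argument shows that $Y_H$ is constant in both cases. It vanishes at $z=0$, so $H=0$, and then $\psi=0$. $\square$

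## References

[1] Abry, P. and Didier, G. (2018). Wavelet estimation for operator fractional Brownian motion. *Bernoulli* **24** 895–928.

[2] Boswijk, H. P. (2000). Mixed normality and ancillarity in I(2) systems. *Econometric Theory* **16** 878–904.

[3] Boswijk, H. P. (2010). Mixed normal inference on multicointegration. *Econometric Theory* **26** 1565–1576.

[4] Breitung, J. and Hassler, U. (2002). Inference on the cointegration rank in fractionally integrated processes. *J. Econometrics* **110** 167–185.

[5] Chen, W. W. and Hurvich, C. M. (2006). Semiparametric estimation of fractional cointegrating subspaces. *Ann. Statist.* **34** 2939–2979.

[6] Durand, A. and Roueff, F. (2020). Hilbert valued fractionally integrated autoregressive moving average processes with long memory operators. arXiv:2010.04399.

[7] Eaton, M. L. (1989). *Group Invariance Applications in Statistics*. IMS, Hayward, CA.

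[8] Elliott, G. (1998). On the robustness of cointegration methods when regressors almost have unit roots. *Econometrica* **66** 149–158.

[9] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[10] Hualde, J. and Robinson, P. M. (2007). Root-$n$-consistent estimation of weak fractional cointegration. *J. Econometrics* **140** 450–484.

[11] Hualde, J. and Robinson, P. M. (2010). Semiparametric inference in multivariate fractionally cointegrated systems. *J. Econometrics* **157** 492–511.

[12] Hualde, J. and Robinson, P. M. (2011). Gaussian pseudo-maximum likelihood estimation of fractional time series models. *Ann. Statist.* **39** 3152–3181.

[13] Johansen, S. (2006). Statistical analysis of hypotheses on the cointegrating relations in the I(2) model. *J. Econometrics* **132** 81–115.

[14] Johansen, S. and Nielsen, M. Ø. (2012). Likelihood inference for a fractionally cointegrated vector autoregressive model. *Econometrica* **80** 2667–2732.

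[15] Johansen, S. and Nielsen, M. Ø. (2019). Nonstationary cointegration in the fractionally cointegrated VAR model. *J. Time Series Anal.* **40** 519–543.

[16] Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

[17] Łasak, K. (2010). Likelihood based testing for no fractional cointegration. *J. Econometrics* **158** 67–77.

[18] Nielsen, M. Ø. (2015). Asymptotics for the conditional-sum-of-squares estimator in multivariate fractional time-series models. *J. Time Series Anal.* **36** 154–188.

[19] Robinson, P. M. (1994). Efficient tests of nonstationary hypotheses. *J. Amer. Statist. Assoc.* **89** 1420–1437.

[20] Robinson, P. M. and Hualde, J. (2003). Cointegration in fractional systems with unknown integration orders. *Econometrica* **71** 1727–1766.

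[21] Robinson, P. M. and Yajima, Y. (2002). Determination of cointegrating rank in fractional systems. *J. Econometrics* **106** 217–241.

[22] Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: Towards a sharp analysis of linear system identification. *Proc. Mach. Learn. Res.* **75** 439–473.
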